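\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Virtual homological torsion from two crossing surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Groves, extending work of Sun, proved that every finite abelian group is a direct factor of the first homology of some finite cover of any irreducible non-graph $3$--manifold with empty or toroidal boundary. We give a short proof of their theorem which involves no geometric estimates. All of the torsion comes from one pair of closed quasi-Fuchsian surfaces whose limit circles cross.
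\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sun}, Sun realized every finite abelian group as a direct factor of the first homology of a finite cover of a given closed hyperbolic $3$--manifold. Chu and Groves \cite{CG} simplified his argument and extended it to cusped and mixed manifolds. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CG}}]\label{t:main}
Let $M$ be an irreducible $3$--manifold whose boundary is a possibly empty union of tori, and assume that $M$ is not a graph manifold. Then every finite abelian group $A$ is isomorphic to a direct factor of $H_1(M';\Z)$ for some finite cover $M'$ of $M$.
\end{theorem}

As is usual in this setting, $M$ is compact, connected and orientable; see Remark~\ref{r:nonor} for non-orientable manifolds. All homology has integer coefficients. Before \cite{CG}, Friedl and Herrmann \cite{FH} had found covers of such $M$ with arbitrarily large torsion, and Liu \cite{Liu} had found regular covers with non-trivial torsion.

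The proofs in \cite{Sun} and \cite{CG} obtain $\Z/n\Z$ from a closed geodesic with holonomy close to $2\pi/n$. For each $n$ they enter the construction of Kahn--Markovic \cite{KM} or Kahn--Wright \cite{KW} to build a nearly geodesic surface through the $n$th power of this geodesic, and they prove by metric estimates that an associated $2$--complex is $\pi_1$--injective. Free products and virtual retractions finish the argument.

We need only the \emph{existence} of two closed quasi-Fuchsian surfaces whose limit circles cross. They need not be nearly geodesic, and they are chosen once, independently of $A$. Thus the qualitative theorem of Cooper and Futer \cite{CF}, which does not suffice for the method of \cite{CG}, is enough here. A ping-pong argument glues finite covers of the two surfaces into a $2$--complex $X$ whose fundamental group embeds in $\pi_1M$, and we write down a finite cover $X_A$ of $X$ whose homological torsion is exactly $A$. Subgroup separability then carries $A$ to a finite cover of $M$. We do not use good pants, geodesic counting, quasi-isometries, virtual retractions, or the cubulation of mixed manifolds.

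The plan of finding torsion in a subgroup and promoting it to a finite cover is Sun's. Virtual amalgamation goes back to Gitik \cite{Gitik} and to Baker and Cooper \cite{BC}, who used it to glue covers of two surfaces into a book of $I$--bundles. The idea of producing torsion from the boundary relations of the pieces of a cover of a branched surface appears in work of Ascari and Fruchter \cite[\S4]{AF}. We do not rely on the results of these papers, since what we need has a short direct proof. The link between the two ideas is Lemma~\ref{l:class}, which finds a common primitive class in two crossing surfaces without analyzing how they intersect.

Section~\ref{s:sub} records a fact about covers of surfaces. In Section~\ref{s:cross} we build $X$, and in Section~\ref{s:XA} we build $X_A$. We prove Theorem~\ref{t:main} for hyperbolic manifolds in Section~\ref{s:hyp} and in general in Section~\ref{s:mixed}. Apart from geometrization and textbook material, the results we quote are Theorems~\ref{t:scott}, \ref{t:ubiq}, \ref{t:lerf} and~\ref{t:WZ}.

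\section{Subsurfaces in finite covers}\label{s:sub}

Let $F$ be a closed orientable hyperbolic surface, and let $K<\pi_1F$ be a non-trivial finitely generated subgroup of infinite index. The corresponding cover $F_K$ has a \emph{compact core} $\Sigma$, obtained by removing an open annulus from each end. Let $E\subset\pi_1F\smallsetminus K$ be a finite set.

\begin{theorem}[Scott \cite{Scott}]\label{t:scott}
There is a finite cover $F'\to F$ such that $\pi_1F'$ contains $K$ and misses $E$, and such that $F_K\to F'$ embeds $\Sigma$.
\end{theorem}

We use the following standard refinement.

\begin{lemma}\label{l:complement}
In Theorem~\ref{t:scott} one can arrange that $F'\smallsetminus\inte\Sigma$ is connected and has positive genus.
\end{lemma}

\begin{proof}
The conclusions of Theorem~\ref{t:scott} persist in finite covers of $F'$ to which $\Sigma$ lifts. Let $P_1,\dots,P_m$ be the components of $F'\smallsetminus\inte\Sigma$. None is a disc, since the curves of $\partial\Sigma$ are essential. Choose a simple closed curve $\gamma_j\subset\inte P_j$ such that every component of $P_j\smallsetminus\gamma_j$ meets $\partial P_j$: take $\gamma_j$ boundary-parallel if $\partial P_j$ is disconnected, and non-separating otherwise. Cutting $F'$ along all the $\gamma_j$ leaves a connected surface containing $\Sigma$.

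Glue $d\ge2$ copies of this surface cyclically to get a $d$--fold cover of $F'$, and lift $\Sigma$ to the first copy. The other copies have connected union, and each component of the complement of $\Sigma$ in the first copy is attached to this union along a lift of some $\gamma_j$. So $\Sigma$ has connected complement in the cover. This complement has a fixed number of boundary curves and Euler characteristic $d\chi(F')-\chi(\Sigma)$, so it has positive genus for large $d$.
\end{proof}

\section{Crossing quasi-Fuchsian surfaces}\label{s:cross}

In Sections~\ref{s:cross}--\ref{s:hyp} we fix an orientable hyperbolic $3$--manifold $N=\HH^3/\Gamma$ of finite volume, closed or not.

We recall some classical facts (see \cite{Marden,Maskit}). For $J\le\Gamma$, write $\Lambda_J\subset\bS^2$ for the limit set and $\Omega_J$ for its complement, on which $J$ acts freely and properly discontinuously. The group $J$ is \emph{convex cocompact} if it acts cocompactly on a non-empty closed convex set $C\subset\HH^3$. In that case $J$ is finitely generated, the ideal boundary of $C$ is $\Lambda_J$, and $\Omega_J/J$ is compact. The group of a closed orientable quasi-Fuchsian surface is convex cocompact, and its action on $\bS^2$ is topologically conjugate to that of a cocompact lattice in $\mathrm{PSL}_2(\mathbb R)$. In particular its limit set is a circle which bounds two invariant discs.

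\begin{theorem}[Kahn--Markovic \cite{KM}, Cooper--Futer {\cite[Theorem 1.1]{CF}}]\label{t:ubiq}
Any two geodesic planes in $\HH^3$ at positive distance from each other are separated by an embedded elevation of a closed orientable immersed quasi-Fuchsian surface in $N$.
\end{theorem}

Let $S<\Gamma$ be the group of any such surface, and pick distinct points $p,q\in\Lambda_S$. Apply Theorem~\ref{t:ubiq} to the planes bounded by two small round circles about $p$ and $q$. The resulting elevation separates the two half-spaces which these planes cut off. So we obtain a second closed quasi-Fuchsian surface group $T<\Gamma$ whose limit circle separates $p$ from $q$. Choose closed discs $D_S,D_T\subset\bS^2$ bounded by $\Lambda_S,\Lambda_T$ with
\[ p\in\inte D_T \qquad\text{and}\qquad q\notin D_T, \]
and put $K=S\cap T$.

\subsection{A common homology class}

The next lemma is a special case of a theorem of Susskind and Swarup \cite{SS}.

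\begin{lemma}\label{l:intersection}
The group $K$ is convex cocompact, and $\Lambda_K=\Lambda_S\cap\Lambda_T$.
\end{lemma}

\begin{proof}
Let $S$ and $T$ act cocompactly on closed convex sets $C_S$ and $C_T$, thickened so that $C=C_S\cap C_T$ is non-empty. Take a compact $L\subset\HH^3$ with $C_S\subset SL$ and $C_T\subset TL$. Then $C$ is covered by the non-empty sets $sL\cap tL$ with $(s,t)\in S\times T$. Since $\Gamma$ is discrete, $s^{-1}t$ takes finitely many values on these pairs, and two pairs with the same value differ by left multiplication by an element of $K$. So $K$ acts cocompactly on $C$. Drawing rays from a point of $C$ shows that its ideal boundary is $\Lambda_S\cap\Lambda_T$.
\end{proof}

The circle $\Lambda_S$ joins $p$ to $q$, so it meets $\Lambda_T$, and therefore $K\ne1$. As $p\notin\Lambda_K$, the group $K$ has infinite index in $S$. Hence $K$ is free of finite rank, and so it has infinite index in $T$ as well. In the closed oriented surface $R=\Omega_K/K$, consider
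\begin{align*}
\Sigma_S&=(D_S\smallsetminus\Lambda_K)/K, & \alpha&=(\Lambda_S\smallsetminus\Lambda_K)/K,\\
\Sigma_T&=(D_T\smallsetminus\Lambda_K)/K, & \beta&=(\Lambda_T\smallsetminus\Lambda_K)/K.
\end{align*}
The Fuchsian models of $S$ and $T$ show that $\Sigma_S$ and $\Sigma_T$ are compact connected subsurfaces of $R$ with fundamental group $K$ and with non-empty boundaries $\alpha$ and $\beta$. Give $\alpha$ and $\beta$ the boundary orientations. By Lemma~\ref{l:intersection},
\[ \alpha\cap\beta=\emptyset. \]

Let $B$ be a finite connected graph with $\pi_1B=K$, and let $\rho\co R\to B$ be a map classifying the covering $\Omega_K\to R$. It restricts to homotopy equivalences $\Sigma_S\to B$ and $\Sigma_T\to B$.

\begin{lemma}\label{l:class}
There are partitions $\alpha=\alpha_+\sqcup\alpha_-$ and $\beta=\beta_+\sqcup\beta_-$ into unions of components, and a primitive class $c\in H_1(B)$, such that
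\[ \rho_*[\alpha_\pm]=\rho_*[\beta_\pm]=\pm c. \]
\end{lemma}

\begin{proof}
Put $\alpha_+=\alpha\cap\Sigma_T$ and $\beta_-=\beta\cap\Sigma_S$. Since $\alpha$ and $\beta$ are disjoint, these are unions of components, and together they form the oriented boundary of the subsurface $\Sigma_S\cap\Sigma_T$. The subsurfaces $\Sigma_S$, $\Sigma_T$ and $\Sigma_S\cap\Sigma_T$ give the relations
\[ [\alpha_+]+[\alpha_-]=[\beta_+]+[\beta_-]=[\alpha_+]+[\beta_-]=0 \]
in $H_1(R)$. So the required equalities hold with $c=\rho_*[\alpha_+]$.

The points $p$ and $q$ project to $\alpha_+$ and $\alpha_-$ respectively. Intersection with a proper arc in $\Sigma_S$ joining their images is a homomorphism $H_1(\Sigma_S)\to\Z$ which sends $[\alpha_+]$ to $\pm1$. Since $\rho_*\co H_1(\Sigma_S)\to H_1(B)$ is an isomorphism, $c$ is primitive.
\end{proof}

\subsection{Gluing the surfaces}

The following is a form of virtual amalgamation (compare \cite{Gitik,BC}). The proof is the ping-pong argument of Klein and Maskit \cite{Maskit}.

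\begin{lemma}\label{l:amalgam}
There are finite sets $E_S\subset S\smallsetminus K$ and $E_T\subset T\smallsetminus K$ with the following property. If subgroups $K\le S'\le S$ and $K\le T'\le T$ miss $E_S$ and $E_T$ respectively, then the natural map $S'*_KT'\to\Gamma$ is injective.
\end{lemma}

\begin{proof}
Choose an open neighborhood of $\alpha$ in $R$ whose closure misses $\beta$. Let $U$ be its preimage in $\Omega_K$, and let $V=\Omega_K\smallsetminus U$. Then $V/K$ is a compact subset of $R\smallsetminus\alpha=\Omega_S/K$, so $V\subset KL$ for some compact $L\subset\Omega_S$. By proper discontinuity, the set
\[ E_S=\{s\in S\smallsetminus K : sL\cap L\neq\emptyset\} \]
is finite. Suppose that $S'$ misses $E_S$ and that $s\in S'\smallsetminus K$. Then $KsK\subset S'\smallsetminus K$ misses $E_S$, so $sV\cap V=\emptyset$. As $sV\subset\Omega_S\subset\Omega_K$, it follows that $sV\subset U$. The closure of $U/K$ is a compact subset of $R\smallsetminus\beta$, so the same argument gives $E_T$, and shows that $tU\subset V$ for all $t\in T'\smallsetminus K$.

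Let $w$ be a non-empty alternating product of elements of $S'\smallsetminus K$ and $T'\smallsetminus K$. By symmetry we may assume that its rightmost factor lies in $T'$. Then $wU$ is contained in $V$ or in $sV$ for some $s\in S'$, and in both cases $wU\subset\Omega_S$. But $U$ contains the non-empty set $\Lambda_S\smallsetminus\Lambda_K$. Hence $w\neq1$.
\end{proof}

Now apply Lemma~\ref{l:complement} to the closed surface $(\inte D_S)/S$, the subgroup $K$ and the set $E_S$. The cover corresponding to $K$ is $\inte\Sigma_S$, and we identify its compact core with $\Sigma_S$ by shrinking a collar. Do the same for $T$. This gives closed orientable surfaces
\[ F_S=\Sigma_S\cup_\alpha P \qquad\text{and}\qquad F_T=\Sigma_T\cup_\beta Q \]
whose groups $S'$ and $T'$ satisfy the hypotheses of Lemma~\ref{l:amalgam}, and where $P$ and $Q$ are connected and of positive genus. Orient $P$ and $Q$ so that $\partial P=\alpha$ and $\partial Q=\beta$. Attach them to $B$ along their boundaries, using $\rho$, to form
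\[ X=P\cup B\cup Q. \]

\begin{proposition}\label{p:X}
The group $\pi_1X$ embeds in $\Gamma$.
\end{proposition}

\begin{proof}
Since $\rho$ is a homotopy equivalence on $\Sigma_S$ and on $\Sigma_T$, it induces homotopy equivalences $F_S\to B\cup P$ and $F_T\to B\cup Q$. Van Kampen's theorem gives $\pi_1X\cong S'*_KT'$, and Lemma~\ref{l:amalgam} applies.
\end{proof}

\section{The space $X_A$}\label{s:XA}

We now use copies of $P$ to make many lifts of $c$ homologous to each other, and covers of $Q$ to add these lifts up.

\begin{proposition}\label{p:XA}
For every finite abelian group $A$ there is a connected finite cover $X_A\to X$ with $H_1(X_A)\cong A\oplus\Z^k$ for some $k$.
\end{proposition}

\begin{proof}
Write $A=\bigoplus_{i=1}^r\Z/n_i\Z$ with $r\ge1$ and $n_i\ge1$. Put $n_0=n_1+\dots+n_r$, and partition $\Z/n_0\Z$ into subsets $I_1,\dots,I_r$ with $|I_i|=n_i$.

For $0\le i\le r$ and $j\in\Z/n_i\Z$, take a copy $B_{i,j}$ of $B$, and let $c_{i,j}\in H_1(B_{i,j})$ be the copy of $c$. For $1\le i\le r$, let $Q_i$ be the $n_i$--fold cyclic cover of $Q$ dual to a non-separating simple closed curve. It is connected, and its boundary consists of $n_i$ copies of $\beta_+$ and $n_i$ copies of $\beta_-$. Attach the following surfaces to the graphs, always by the map $\rho$.
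\begin{enumerate}
\item For each pair $(i,j)$, attach a copy of $P$, with $\alpha_-$ on $B_{i,j}$ and $\alpha_+$ on $B_{i,j+1}$.
\item For each $i\ge1$, attach a copy of $Q_i$, with one copy of $\beta_+$ on each $B_{i,j}$, $j\in\Z/n_i\Z$, and one copy of $\beta_-$ on each $B_{0,j}$, $j\in I_i$.
\item Repeat (2) with the roles of $\beta_+$ and $\beta_-$ exchanged.
\end{enumerate}
Call the result $X_A$. Each graph receives exactly one copy of each of $\alpha_+$, $\alpha_-$, $\beta_+$ and $\beta_-$, so the natural map $X_A\to X$ is a covering, of degree $2n_0$. Step (1) joins all the graphs with a given index $i$, and step (2) joins them to those with index $0$. So $X_A$ is connected.

Let $Y=\bigsqcup B_{i,j}$, and consider the exact sequence
\[ H_2(X_A,Y)\overset{\partial}{\longrightarrow}H_1(Y)\longrightarrow H_1(X_A)\longrightarrow H_1(X_A,Y). \]
By excision, $H_*(X_A,Y)$ is the direct sum of the groups $H_*(W,\partial W)$ over the attached surfaces $W$, which are connected and oriented. So $H_2(X_A,Y)$ is generated by their fundamental classes, and $H_1(X_A,Y)$ is free abelian. Thus $H_1(X_A)$ is the direct sum of $\operatorname{coker}\partial$ and a free abelian group.

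By Lemma~\ref{l:class}, the classes $c_{i,j}$ form part of a basis of $H_1(Y)$, and the image of $\partial$ is generated by the elements
\[ c_{i,j+1}-c_{i,j}\quad(i\ge0) \qquad\text{and}\qquad \sum_{j\in\Z/n_i\Z}c_{i,j}-\sum_{j\in I_i}c_{0,j}\quad(i\ge1). \]
(The surfaces in (3) contribute the negatives of the second family.) The first family identifies all the $c_{i,j}$ with a given $i$ to a single class $e_i$. The second family then becomes $n_i(e_i-e_0)$. In the basis $e_0,e_1-e_0,\dots,e_r-e_0$ we see that $\operatorname{coker}\partial$ is the direct sum of $A$ and a free abelian group.
\end{proof}

\section{Separability and the hyperbolic case of Theorem~\ref{t:main}}\label{s:hyp}

A group $G$ \emph{induces the full profinite topology} on a subgroup $H$ if every finite-index subgroup of $H$ contains $H\cap G_0$ for some finite-index subgroup $G_0\le G$. It is well known that finite quotients of such an $H$ extend to finite-index subgroups of $G$ (compare \cite{LR}). Because $A$ is finite, this can replace the virtual retractions of \cite{Sun,CG}.

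\begin{lemma}\label{l:promote}
Suppose that $G$ induces the full profinite topology on $H$, and that the finite group $A$ is a direct factor of $H_1(H)$. Then $A$ is isomorphic to a direct factor of $H_1(G')$ for some finite-index subgroup $G'\le G$.
\end{lemma}

\begin{proof}
Let $\phi\co H\to H_1(H)\to A$ be the projection. Choose a finite-index subgroup $G_0\le G$ with $H\cap G_0\le\ker\phi$. After shrinking $G_0$ we may assume that it is normal. Then $G'=HG_0$ has finite index in $G$, and $\phi$ extends to $G'$ as the composition
\[ G'\longrightarrow G'/G_0\cong H/(H\cap G_0)\longrightarrow A. \]
The composition $A\hookrightarrow H_1(H)\to H_1(G')\to A$ is the identity, so $A$ splits off from $H_1(G')$.
\end{proof}

\begin{theorem}[Agol \cite{Agol}, Wise \cite{Wise}; see \cite{AFW}]\label{t:lerf}
Every finitely generated subgroup of $\Gamma$ is an intersection of finite-index subgroups.
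\end{theorem}

It follows that $\Gamma$ induces the full profinite topology on each finitely generated subgroup $H$. Indeed, a finite-index subgroup $H_0\le H$ is finitely generated. So it lies in a finite-index subgroup $\Gamma_0\le\Gamma$ which omits a representative of each of the finitely many other cosets of $H_0$ in $H$, and then $H\cap\Gamma_0=H_0$.

By Propositions~\ref{p:X} and~\ref{p:XA}, we may regard $H=\pi_1X_A$ as a finitely generated subgroup of $\Gamma$, and $A$ is a direct factor of $H_1(H)$. Lemma~\ref{l:promote}, with $G=\Gamma$, now proves Theorem~\ref{t:main} for $N$.

\section{Mixed manifolds}\label{s:mixed}

The general case needs one more separability statement.

\begin{theorem}[Wilton--Zalesskii {\cite[Theorem A]{WZ}}]\label{t:WZ}
The fundamental group of a closed orientable irreducible $3$--manifold induces the full profinite topology on the fundamental group of each piece of its JSJ decomposition.
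\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $M$ is not a graph manifold, geometrization provides a JSJ piece of $M$ whose interior is a finite-volume hyperbolic manifold $N=\HH^3/\Gamma$. We claim that $\pi_1M$ induces the full profinite topology on $\Gamma$. If $M$ is closed, this is Theorem~\ref{t:WZ}. Otherwise $\partial M$ is incompressible, because $M$ is not a solid torus, and so the double $DM$ is closed, orientable and irreducible. Doubling can merge only Seifert pieces, so $N$ is still the interior of a JSJ piece of $DM$. Since $\Gamma\le\pi_1M\le\pi_1DM$, the claim follows from Theorem~\ref{t:WZ} for $DM$ by intersecting finite-index subgroups with $\pi_1M$.

As we saw in Section~\ref{s:hyp}, $\Gamma$ induces the full profinite topology on $H=\pi_1X_A$. By the claim, so does $\pi_1M$. Apply Lemma~\ref{l:promote} with $G=\pi_1M$, and let $M'$ be the cover corresponding to $G'$.
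\end{proof}

\begin{remark}\label{r:nonor}
A group induces the full profinite topology on its finite-index subgroups and on its free factors. So the same proof applies to any compact connected $3$--manifold, orientable or not, whose orientation cover has a prime summand satisfying the hypotheses of Theorem~\ref{t:main}.
\end{remark}

\end{document}
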